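\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\let\epsilon\varepsilon
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of stable laws for random systems]{A short proof of the stable laws for random dynamical systems}
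\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quenched stable limit theorems of Aimino, Nicol and T\"or\"ok for the observable $|x-x_0|^{-1/\alpha}$ along iid compositions of expanding or intermittent interval maps. One covariance estimate yields both the Poisson convergence of the large values and the negligibility of the small ones. No hitting time law, martingale approximation or analysis of generic points is needed. The proof also gives more than the original statements. For expanding maps, the functional limit law holds for all $\alpha\in(0,2)$ at every non-recurrent point that avoids the discontinuities. For intermittent maps and $\alpha\in(0,1)$ it holds at every such point, whenever the parameters of the maps are less than $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Birkhoff sums of $\phi(x)=|x-x_0|^{-1/\alpha}$, $\alpha\in(0,2)$, when the map of $[0,1]$ applied at each step is drawn independently from a finite list. Aimino, Nicol and T\"or\"ok \cite{ANT} showed that for almost every sequence of maps these sums have a stable limit, with scaling and centering constants that do not depend on the sequence. They treated two classes of maps.

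\smallskip
\noindent{\bf (1) Uniformly expanding maps} \cite[Theorem 2.4]{ANT}. The rescaled sums converge to a stable L\'evy process in the $J_1$ topology. If $\alpha<1$ this holds at every non-recurrent $x_0$ that avoids the discontinuities, and if $\alpha\ge1$ at almost every $x_0$.

\smallskip
\noindent{\bf (2) Intermittent maps} \cite[Theorem 2.6]{ANT}. If $\alpha<1$ and the parameters of the maps are less than $1/3$, the rescaled sums converge to a stable law at almost every $x_0$.

\smallskip
The proofs in \cite{ANT} follow Durrett--Resnick \cite{DuR} and Tyran-Kami\'nska \cite{TK} in separating the large values of $\phi$ from the small ones. For the large values they establish an exponential law for hitting times. This is supplemented in case (1) by a Lasota--Yorke estimate for transfer operators with holes, and it relies in case (2) on the return time theorem of \cite{HRY}. For the small values, when $\alpha\ge1$, they use a reverse martingale decomposition. They also control short returns by the Hardy--Littlewood maximal inequality and a Borel--Cantelli argument, which forces $x_0$ to be generic.

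We keep the separation into large and small values, and replace all the steps just listed by one estimate. Write $Y_j$ for the rescaled observation at time $j$. The estimate is
\begin{equation}\label{eq:intro}
 \cov\big(f(Y_k),\,G(Y_{k+1},Y_{k+2},\dots)\big)=o(1/n),
\end{equation}
uniformly over bounded functions $G$ that change by at most $\min(1,Y_j)$ when $Y_j$ is replaced by $0$. Taking for $G$ a product gives Poisson convergence. Taking for $G$ a walk confined to a short interval gives the maximal inequality for the small values. To prove \eqref{eq:intro} we set the arguments of $G$ to zero one at a time. For expanding maps, H\"older's inequality and dominated convergence then finish the proof.

Several ingredients have precedents. Telescoping covariances is Lindeberg's method; see \cite{DL,BL} for infinitely divisible limits of weakly dependent arrays. Treating short and long time lags separately is standard in extreme value theory; see \cite{Dav} for stable limits, and \cite{FFV,FFMV} for sequential and random systems. Dedecker and Rio \cite{DeR} obtained a maximal inequality by telescoping the running maximum in a similar way. Our Lemma~\ref{lem:path} is a variant of Zinkevich's computation for projected gradient descent \cite{Zin}, whose connection with martingale inequalities is developed in \cite{RS}. For intermittent maps we use convexity as Lasota and Yorke did \cite{LY}, and we use compactness in $L^1$ instead of a mixing rate, an idea found in Zweim\"uller \cite{Zw19}. Gou\"ezel \cite{Gou07} obtained correlation bounds for small intervals under one such map by renewal theory.

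For stable laws under a single map we refer to \cite{Gou04,TK,FFT,CNT}. Closest to our improvements is the work of Chen, Nicol and T\"or\"ok \cite{CNT}. They obtain stable laws, though not functional ones, for a Gibbs--Markov or intermittent map without a genericity assumption on $x_0$. For recent results on rare events in random systems see \cite{Auer,Wang}. We know of no proof of the quenched theorems (1) and (2) other than that of \cite{ANT}.

The results are stated in Section~\ref{sec:main}, and the probability theory we use is in Section~\ref{sec:tools}. Section~\ref{sec:criterion} derives a functional limit law from \eqref{eq:intro}. Section~\ref{sec:scheme} contains the steps common to both classes of maps, and Section~\ref{sec:proofs} completes the proofs. The annealed case and other initial measures are treated at the end. We use no result of \cite{ANT}. The only theorem we quote from dynamics is the loss of memory for intermittent maps, and its rate plays no role.

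\section{Main Results}\label{sec:main}

Let $T_1,\dots,T_s$ be maps of $[0,1]$, and let $\sigma$ be the shift on $\Omega=\{1,\dots,s\}^{\bZ}$. Let $\bP$ be a Bernoulli measure on $\Omega$. After discarding unused maps, we may assume that all its weights are positive. Put $T_\omega=T_{\omega_0}$ and $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$. The transfer operator of $T^n_\omega$ with respect to Lebesgue measure $m$ is denoted by $P^n_\omega$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$, $\var$ for total variation, and $\|g\|_\BV=\|g\|_1+\var(g)$, so that $\|g\|_\infty\le\|g\|_\BV$. The integral of $g$ against a measure $\mu$ is written $\mu(g)$.

For both classes below, the limit $h_\omega=\lim_n P^n_{\sigma^{-n}\omega}\one$ exists in $L^1(m)$ for every $\omega$, and $P_\omega h_\omega=h_{\sigma\omega}$; see Section~\ref{ssec:sample}. The sample measures and the stationary measure are
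\[
 d\nu^\omega=h_\omega\,dm,\qquad d\nu=h\,dm,\qquad\text{where } h=\int_\Omega h_\omega\,d\bP(\omega).
\]
Fix $x_0\in[0,1]$ and $\alpha\in(0,2)$, and let $\phi(x)=|x-x_0|^{-1/\alpha}$.

\begin{defin}[scaling and centering]
Choose $b_n>0$ with $n\nu(\phi>b_n)\to1$, and set
\[
 \tau(y)=\begin{cases}0&\text{if }\alpha<1,\\ y\one_{\{y\le1\}}&\text{if }\alpha=1,\\ y&\text{if }\alpha>1,\end{cases}
 \qquad c_n=nb_n\,\nu\big(\tau(\phi/b_n)\big).
\]
In the three cases $c_n$ equals $0$, $n\nu(\phi\one_{\{\phi\le b_n\}})$ and $n\nu(\phi)$ respectively.
\end{defin}

We study the processes
\[
 X^\omega_n(t)=\frac1{b_n}\Big[\sum_{j=0}^{\lfloor nt\rfloor-1}\phi\circ T^j_\omega-tc_n\Big],\qquad t\ge0,
\]
in the Skorokhod space $\bD[0,\infty)$, always with the $J_1$ topology. Let $\Pi(dy)=\alpha y^{-\alpha-1}dy$ on $(0,\infty)$. The limit will be the $\alpha$-stable L\'evy process $X_{(\alpha)}$ with
\[
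 \bE\, e^{izX_{(\alpha)}(t)}=\exp\Big(t\int_0^\infty\big(e^{izy}-1-iz\tau(y)\big)\,\Pi(dy)\Big).
\]

Our maps have finitely many monotone branches. Let $\cA^n_\omega$ be the partition of $[0,1]$ into the domains of the branches of $T^n_\omega$, and let $\cD=\bigcup_{n,\omega}\partial\cA^n_\omega$. The set $\cD$ is countable, and every $T^n_\omega$ is continuous at every point outside it.

\begin{defin}
The point $x_0$ is \emph{non-recurrent} if, for $\bP$-a.e.\ $\omega$, there is no $n\ge1$ with $T^n_\omega x_0=x_0$.
\end{defin}

Since cylinders have positive probability, the same then holds for every $\omega$.

\subsection{Random uniformly expanding maps}

Suppose that each $T_k$ has finitely many branches, each extending to a $C^2$ map on a closed interval with $|T_k'|>1$. As in \cite{ANT}, which follows \cite{CR}, we assume that there are constants $C,c>0$, $\lambda,\theta\in(0,1)$ and $n_0\ge1$ such that for all $\omega\in\Omega$, $n\ge1$ and $g\in\BV$:
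\begin{description}
\item[(LY)] $\|P_\omega g\|_\BV\le C\|g\|_\BV$ and $\var(P^{n_0}_\omega g)\le\lambda\var(g)+C\|g\|_1$;
\item[(Dec)] $\|P^n_\omega g\|_\BV\le C\theta^n\|g\|_\BV$ if $m(g)=0$;
\item[(Min)] $P^n_\omega\one\ge c$.
\end{description}

\begin{thm}\label{thm:exp}
Assume {\rm (LY)}, {\rm (Dec)} and {\rm (Min)}. Let $\alpha\in(0,2)$ and let $x_0\notin\cD$ be non-recurrent. Then for $\bP$-a.e.\ $\omega$ we have $X^\omega_n\dto X_{(\alpha)}$ in $\bD[0,\infty)$ under $\nu^\omega$.
\end{thm}

\subsection{Random intermittent maps}

Now suppose that the $T_k$ are the maps of Liverani, Saussol and Vaienti \cite{LSV},
\[
 T_k(x)=\begin{cases}x\big(1+(2x)^{\gamma_k}\big)&\text{if }0\le x<\frac12,\\ 2x-1&\text{if }\frac12\le x\le1,\end{cases}
\]
with $\gamma_k>0$. Put $\gamma=\max_k\gamma_k$.

\begin{thm}\label{thm:int}
Assume $\gamma<1$. Let $\alpha\in(0,1)$ and let $x_0\notin\cD$ be non-recurrent. Then for $\bP$-a.e.\ $\omega$ we have $X^\omega_n\dto X_{(\alpha)}$ in $\bD[0,\infty)$ under $\nu^\omega$. In particular $b_n^{-1}\sum_{j=0}^{n-1}\phi\circ T^j_\omega\dto X_{(\alpha)}(1)$.
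\end{thm}

\begin{rem}
In both classes $|(T^n_\omega)'|>1$ in the interior of each branch, so a branch has at most one fixed point. Our hypotheses therefore exclude only countably many $x_0$. Thus Theorems~\ref{thm:exp} and~\ref{thm:int} contain Theorems 2.4 and 2.6 of \cite{ANT}.
\end{rem}

\section{Probabilistic tools}\label{sec:tools}

\subsection{Poisson point processes and L\'evy processes}

Let $N$ be the Poisson process on $[0,\infty)\times(0,\infty]$ with intensity $dt\times\Pi$. A \emph{rectangle} is a set $I\times(a,b]$, where $I\subset[0,\infty)$ is a bounded interval and $0<a<b\le\infty$. For $\epsilon\in(0,1)$ put $\chi_\epsilon(y)=y\one_{\{y\le\epsilon\}}$. For a point measure $\zeta=\sum_i\delta_{(t_i,y_i)}$ put
\[
 \Sigma_\epsilon\zeta(t)=\sum_{t_i\le t}y_i\one_{\{\epsilon<y_i<\infty\}}.
\]
We use four textbook facts, in which $\ell>0$ is arbitrary.

\begin{description}
\item[(P1)] Point processes $N_n$ converge in distribution to $N$ if their counts in any finite family of rectangles converge jointly to those of $N$ \cite[Theorem 4.2]{Kal}.
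\item[(P2)] The map $\Sigma_\epsilon$ into $\bD[0,\ell]$ is continuous at almost every realization of $N$ \cite[Section 7.2.3]{Res}. Hence $N_n\dto N$ implies $\Sigma_\epsilon N_n\dto\Sigma_\epsilon N$.
\item[(P3)] The processes $X^\epsilon(t)=\Sigma_\epsilon N(t)-t\,\Pi(\tau-\chi_\epsilon)$ converge in distribution to $X_{(\alpha)}$ in $\bD[0,\ell]$ as $\epsilon\to0$. This is the L\'evy--It\^o construction \cite[Section 5.5]{Res}.
\item[(P4)] Suppose that $Z^\epsilon_n\dto Z^\epsilon$ as $n\to\infty$ and $Z^\epsilon\dto Z$ as $\epsilon\to0$, in $\bD[0,\ell]$. If $\lim_{\epsilon\to0}\limsup_n\bE\sup_{t\le\ell}|Z_n(t)-Z^\epsilon_n(t)|=0$, then $Z_n\dto Z$ \cite[Theorem 3.2]{Bil}.
\end{description}
Note that $\tau-\chi_\epsilon$ is $\Pi$-integrable for every $\alpha\in(0,2)$.

\subsection{Two inequalities}

Let $F$ be a function of $k$ independent variables which changes by at most $L$ when any one variable is changed. McDiarmid's inequality \cite{McD} says that $\bP(|F-\bE F|\ge t)\le2e^{-2t^2/(kL^2)}$. Integrating in $t$ gives
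\begin{equation}\label{eq:mcd}
 \bE|F-\bE F|^r\le C_r L^rk^{r/2}\qquad\text{for all }r\ge1.
\end{equation}

The second inequality is deterministic.

\begin{lem}\label{lem:path}
Let $\xi_0,\dots,\xi_{M-1}\in\bR$ and $\delta>0$. Put $R_M=0$, and for $k=M-1,\dots,0$ let $R_k$ be the point of $[-\delta,\delta]$ nearest to $R_{k+1}+\xi_k$. Then
\[
 \max_{k\le M}\Big|\sum_{j<k}\xi_j\Big|\le2\delta+\frac1{2\delta}\sum_{k<M}\big(\xi_k^2+2\xi_kR_{k+1}\big).
\]
\end{lem}

\begin{proof}
Let $e_k=R_{k+1}+\xi_k-R_k$. If $e_k\ne0$, then $|R_k|=\delta$ and $R_k$ has the sign of $e_k$. Hence
\[
 (R_{k+1}+\xi_k)^2=(R_k+e_k)^2\ge R_k^2+2\delta|e_k|.
\]
Summing over $k$ and using $R_M=0$ gives $2\delta\sum_k|e_k|\le\sum_k(\xi_k^2+2\xi_kR_{k+1})$. The claim follows because $\sum_{j<k}\xi_j=R_0-R_k+\sum_{j<k}e_j$.
\end{proof}

\section{A criterion for functional limit laws}\label{sec:criterion}

Let $v(y)=\min(1,y)$. We use two classes of test functions.
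\begin{itemize}
\item $\cF$ consists of the functions $f$ on $[0,\infty)$ with $0\le f\le v$ and $\var(f)\le2$.
\item $\cG$ consists of the Borel functions $G$ of finitely many variables $y_1,y_2,\ldots\in[0,\infty)$ such that $|G|\le1$ and such that replacing any one variable $y_i$ by $0$ changes $G$ by at most $v(y_i)$, whatever the values of the others.
\end{itemize}

\begin{prop}\label{prop:crit}
For each $n$, let $(Y_{n,j})_{j\ge0}$ be random variables with values in $[0,\infty)$, and let $\Pi_n$ be a finite measure on $(0,\infty)$. Assume the following.
\begin{enumerate}[\rm(A)]
\item $\Pi_n(g)\to\Pi(g)$ for every Borel $g\in L^1(\Pi)$ with $\sup_y|g(y)|/y<\infty$.
\item For all $f\in\cF$ and $\ell>0$,
\[
 \sup_{t\le\ell}\Big|\sum_{j<\lfloor nt\rfloor}\bE f(Y_{n,j})-t\,\Pi_n(f)\Big|\to0.
\]
\item $n\Delta_n\to0$, where
\[
 \Delta_n=\sup_{k\ge0,\ f\in\cF,\ G\in\cG}\big|\cov\big(f(Y_{n,k}),G(Y_{n,k+1},Y_{n,k+2},\dots)\big)\big|.
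\]
\end{enumerate}
Then $X_n(t)=\sum_{j<\lfloor nt\rfloor}Y_{n,j}-t\,\Pi_n(\tau)$ converges in distribution to $X_{(\alpha)}$ in $\bD[0,\infty)$.
\end{prop}

\begin{proof}
It suffices to prove convergence in $\bD[0,\ell]$ for every $\ell>0$. We write $Y_j=Y_{n,j}$ and $M=\lfloor n\ell\rfloor$.

\smallskip
{\bf Step 1: large values.} We show that $N_n=\sum_{j\ge0}\delta_{((j+1)/n,Y_j)}$ converges to $N$. Let $g$ be a nonnegative linear combination of indicators of rectangles, and take $\ell$ so that $g(t,y)=0$ for $t>\ell$. Put
\[
 f_j(y)=1-e^{-g((j+1)/n,\,y)},\qquad W_k=\prod_{k\le j<M}\big(1-f_j(Y_j)\big).
\]
Thus $W_0=e^{-N_n(g)}$ and $W_M=1$. As $j$ and $n$ vary, $f_j$ ranges over finitely many step functions that vanish near $0$. So there is a constant $K\ge1$ with $f_j/K\in\cF$ for all $j$ and $n$. Since $0\le f_j\le 1$, the variable $W_{k+1}/K$ is then a function in $\cG$ of $Y_{k+1},Y_{k+2},\dots$. Therefore
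\[
 \big|\bE W_k-(1-\bE f_k(Y_k))\,\bE W_{k+1}\big|=\big|\cov(f_k(Y_k),W_{k+1})\big|\le K^2\Delta_n.
\]
Iterating this and using (C),
\[
 \Big|\bE e^{-N_n(g)}-\prod_{k<M}\big(1-\bE f_k(Y_k)\big)\Big|\le K^2M\Delta_n\to0.
\]
Each term of the sum in (B) is at most twice the supremum there, so $\max_k\bE f_k(Y_k)\to0$. Apply (A) and (B) on each of the finitely many time intervals on which $g$ does not depend on $t$. This gives $\sum_k\bE f_k(Y_k)\to\iint(1-e^{-g})\,dt\,d\Pi$. Hence
\[
 \bE e^{-N_n(g)}\to\exp\Big(-\iint(1-e^{-g})\,dt\,d\Pi\Big)=\bE e^{-N(g)}.
\]
These are the joint Laplace transforms of the counts in rectangles, so $N_n\dto N$ by (P1). By (P2) and (A), for each $\epsilon\in(0,1)$ the process
\[
 X^\epsilon_n(t)=\Sigma_\epsilon N_n(t)-t\,\Pi_n(\tau-\chi_\epsilon)
\]
converges in distribution to $X^\epsilon$ in every $\bD[0,\ell]$.

\smallskip
{\bf Step 2: small values.} Fix $\ell>0$. We have
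\[
 X_n(t)-X^\epsilon_n(t)=\sum_{j<\lfloor nt\rfloor}\chi_\epsilon(Y_j)-t\,\Pi_n(\chi_\epsilon).
\]
Put $\xi_j=\chi_\epsilon(Y_j)-\bE\chi_\epsilon(Y_j)$. Since $\chi_\epsilon\in\cF$, condition (B) shows that the right side equals $\sum_{j<\lfloor nt\rfloor}\xi_j$ up to a deterministic error that tends to $0$ uniformly in $t\le\ell$.

Apply Lemma~\ref{lem:path} with $\delta\in(0,1)$. Projection onto $[-\delta,\delta]$ is $1$-Lipschitz. So for $j>k$, replacing $Y_j$ by $0$ changes $R_{k+1}$ by at most $\chi_\epsilon(Y_j)\le v(Y_j)$. Thus $R_{k+1}$ is a function in $\cG$ of $Y_{k+1},Y_{k+2},\dots$, and $|\bE(\xi_kR_{k+1})|\le\Delta_n$. It follows that
\[
 \bE\max_{k\le M}\Big|\sum_{j<k}\xi_j\Big|\le2\delta+\frac1{2\delta}\sum_{k<M}\bE\chi_\epsilon^2(Y_k)+\frac{M\Delta_n}{\delta}.
\]
Now $\chi_\epsilon^2\in\cF$ and $\Pi(\chi_\epsilon^2)=\frac{\alpha}{2-\alpha}\epsilon^{2-\alpha}$. By (A), (B) and (C),
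\[
 \limsup_{n\to\infty}\bE\sup_{t\le\ell}|X_n(t)-X_n^\epsilon(t)|\le2\delta+\frac{\ell}{2\delta}\,\frac{\alpha}{2-\alpha}\,\epsilon^{2-\alpha}.
\]
Let $\epsilon\to0$ and then $\delta\to0$. The proposition follows from Step 1, (P3) and (P4).
\end{proof}

\section{Scheme of proofs}\label{sec:scheme}

From now on we assume the hypotheses of Theorem~\ref{thm:exp} or of Theorem~\ref{thm:int}. Constants $C$ may change from line to line. They do not depend on $\omega$, $n$, time indices or test functions.

We apply Proposition~\ref{prop:crit} on the probability space $([0,1],\nu^\omega)$, with
\[
 Y_{n,j}=b_n^{-1}\,\phi\circ T^j_\omega,\qquad \Pi_n(g)=n\,\nu\big(g(\phi/b_n)\big).
\]
Then $\Pi_n(\tau)=c_n/b_n$, so $X_n=X^\omega_n$. In this section we prove (A), and reduce (B) and (C) to estimates that are checked in Section~\ref{sec:proofs}.

\subsection{The sample measures}\label{ssec:sample}

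For expanding maps, (LY) bounds $P_\omega\one-\one$ in $\BV$, and this function has integral zero. By (Dec), consecutive terms of the sequence $P^n_{\sigma^{-n}\omega}\one$ differ by at most $C\theta^n$ in $\BV$. So the limit $h_\omega$ exists and, using (Min) for the last bound,
\begin{equation}\label{eq:dens}
 \|P^j_\omega\one-h_{\sigma^j\omega}\|_\BV\le C\theta^j,\qquad\|h_\omega\|_\BV\le C,\qquad h_\omega\ge c.
\end{equation}

For intermittent maps we quote the following result from \cite{AHNTV}, in the form given in \cite[Theorem 1.2]{NTV}. Let $\cC$ be the cone of continuous, integrable, nonincreasing functions $g\ge0$ on $(0,1]$ such that $x^{1+\gamma}g(x)$ is nondecreasing and $g(x)\le ax^{-\gamma}m(g)$.

\begin{thm}[loss of memory]\label{thm:lom}
Fix $a$ sufficiently large. Then $\cC$ contains $\one$ and is preserved by every $P_\omega$. If $g_1,g_2\in\cC$ and $m(g_1)=m(g_2)$, then for all $\omega$ and $n\ge2$,
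\[
 \|P^n_\omega(g_1-g_2)\|_1\le C\,m(g_1)\,n^{1-1/\gamma}(\log n)^{1/\gamma}.
\]
The same rate holds for $g_1,g_2\in C^1[0,1]$ with equal integrals, with a constant depending on their $C^1$ norms.
\end{thm}

Thus $P^n_{\sigma^{-n}\omega}\one$ is Cauchy in $L^1$, and its limit $h_\omega$ lies in the closed cone $\cC$. The two monotonicity conditions force $h_\omega>0$ on $(0,1]$. Also $h_\omega(x)\le1/x$, because $h_\omega$ is a nonincreasing probability density. Hence $h$ is continuous and positive on $(0,1]$. Moreover,
\begin{equation}\label{eq:lom}
 \sup_\omega\|P^r_\omega g-m(g)h_{\sigma^r\omega}\|_1\to0\quad\text{as $r\to\infty$, uniformly on bounded subsets of $\BV$.}
\end{equation}
For a fixed $g\in C^1$, this is Theorem~\ref{thm:lom} applied to the pairs $(g,m(g)\one)$ and $(\one,h_\omega)$. The general case follows because the operators in \eqref{eq:lom} have norm at most $2$ on $L^1$, $C^1$ is dense in $L^1$, and bounded subsets of $\BV$ are totally bounded in $L^1$.

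Put $J=[0,1]$ for expanding maps and $J=[x_0/2,1]$ for intermittent maps. In the second case $x_0>0$, since $0$ is a fixed point. In both cases the functions $h_\omega\one_J$ and $h\one_J$ are uniformly bounded in $\BV$, and $\phi$ is bounded outside $J$. With $h=0$ outside $[0,1]$, we also have
\[
 \kappa:=h(x_0-)+h(x_0+)>0.
\]

\subsection{Two lemmas}

Write $v_n=\min(1,\phi/b_n)$ and $a_n=\sup_\omega\nu^\omega(v_n)$. We fix an exponent $p$ with
\[
 \max(1,\alpha)<p<2.
\]

\begin{lem}\label{lem:tails}
We have $b_n\sim(\kappa n)^{1/\alpha}$, and {\rm (A)} holds. Furthermore $\|v_n\|_p+a_n\le Cn^{-1/p}$, and if $\alpha<1$ then $\|v_n\|_1+a_n\le C/n$.
\end{lem}

\begin{proof}
Since $\nu(\phi>t)>0$ for every $t$, we have $b_n\to\infty$. Let $g\in L^1(\Pi)$, and note that $\Pi(g)=\int_0^\infty g(z^{-1/\alpha})\,dz$. The substitution $x=x_0+b_n^{-\alpha}z$ and dominated convergence give
\[
 b_n^\alpha\int_Jg(\phi/b_n)\,h\,dm=\int_\bR g(|z|^{-1/\alpha})\,(h\one_J)(x_0+b_n^{-\alpha}z)\,dz\to\kappa\,\Pi(g).
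\]
For large $n$ the set $\{\phi>b_n\}$ lies in $J$, so the choice $g=\one_{(1,\infty)}$ shows that $b_n^\alpha/n\to\kappa$. This proves (A) for expanding maps. For intermittent maps, the complement of $J$ adds $O(n/b_n)$ to $\Pi_n(g)$ when $g(y)/y$ is bounded. This tends to $0$ because $\alpha<1$.

The same substitution gives $m(v_n^r)\le2b_n^{-\alpha}\Pi(v^r)$, which is $O(1/n)$ for any $r>\alpha$. Finally, $a_n\le C\|v_n\|_1+C/b_n$ and $\|v_n\|_1\le\|v_n\|_p$.
\end{proof}

For $f\in\cF$ put $u=f(\phi/b_n)$. Then $0\le u\le v_n$. Also $\var(u)\le4$, since $\phi$ is monotone on each side of $x_0$. With $H_k^\omega=\sum_{j<k}(h_{\sigma^j\omega}-h)$ we have
\[
 \sum_{j<k}\nu^\omega\big(f(Y_{n,j})\big)-\frac kn\,\Pi_n(f)=\int uH_k^\omega\,dm,\qquad\frac1n\,\Pi_n(f)\le a_n\to0.
\]
So (B) holds for a given $\omega$ provided that
\begin{equation}\label{eq:B}
 \max_{k\le n\ell}\int v_n|H^\omega_k|\,dm\to0\qquad\text{for all }\ell>0.
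\end{equation}

To treat (C), define
\[
 w_i=P^i_\omega\big((u-\nu^\omega(u))h_\omega\big)=P^i_\omega(uh_\omega)-\nu^\omega(u)h_{\sigma^i\omega},
 \qquad\beta_n(i)=n\sup_{\omega,f}\int v_n|w_i|\,dm.
\]
Here $w_i$ depends on $n$, $\omega$ and $f\in\cF$. Since $|w_i|\le P^i_\omega(v_nh_\omega)+a_nh_{\sigma^i\omega}$, we have
\begin{equation}\label{eq:beta}
 \beta_n(i)\le n\sup_\omega\nu^\omega(v_n\cdot v_n\circ T^i_\omega)+na_n^2.
\end{equation}

\begin{lem}\label{lem:cov}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For every realization and every $q\ge1$,
\[
 n\Delta_n\le\sum_{0<i<q}\beta_n(i)+n\sup_{\omega,f}\|w_q\|_1.
\]
\item For each fixed $i\ge1$, $\beta_n(i)\to0$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $T^k_\omega$ carries $\nu^\omega$ to $\nu^{\sigma^k\omega}$. So it suffices to bound the covariances in (C) for $k=0$, uniformly in $\omega$. For $G\in\cG$ let
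\[
 G_i=G(0,\dots,0,Y_{n,i},Y_{n,i+1},\dots),
\]
where the first $i-1$ arguments are zero. Then $G_i-G_{i+1}=g_i\circ T^i_\omega$ for a function $g_i$ with $|g_i|\le v_n$, and $G_q=\tilde g\circ T^q_\omega$ with $|\tilde g|\le1$. Since $G_1=\sum_{0<i<q}(G_i-G_{i+1})+G_q$, duality gives
\[
 \cov(u,G_1)=\sum_{0<i<q}\int g_iw_i\,dm+\int\tilde g\,w_q\,dm.
\]
This proves (a).

(b) For fixed $i$ there are finitely many maps $T^i_\omega$. Each is continuous at $x_0$ and does not fix $x_0$. So some neighborhood of $x_0$ is disjoint from its image under each of them. Hence there is $K_i<\infty$ with $\min(\phi,\phi\circ T^i_\omega)\le K_i$ for all $\omega$, and therefore
\[
 v_n\cdot v_n\circ T^i_\omega\le\frac{K_i}{b_n}\,(v_n+v_n\circ T^i_\omega).
\]
By \eqref{eq:beta} and Lemma~\ref{lem:tails}, $\beta_n(i)\le2K_ina_n/b_n+na_n^2=O(n^{1-2/p})$, which tends to $0$.
\end{proof}

\section{Stable laws and functional limit laws}\label{sec:proofs}

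For each class of maps it remains to verify (C), and to verify \eqref{eq:B} for $\bP$-a.e.\ $\omega$.

\subsection{Uniformly expanding maps: proof of Theorem~\ref{thm:exp}}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
{\bf Condition (C).} The function $(u-\nu^\omega(u))h_\omega$ has integral zero and uniformly bounded $\BV$ norm. So $\|w_i\|_\infty\le C\theta^i$ by (Dec). The operators $P^i_\omega$ are contractions of $L^1$, and they are uniformly bounded on $L^\infty$ because $P^i_\omega\one\le C$ by \eqref{eq:dens}. By interpolation they are uniformly bounded on $L^p$, so $\|w_i\|_p\le C\|v_n\|_p$. H\"older's inequality and Lemma~\ref{lem:tails} now give
\[
 \int v_n|w_i|\,dm\le\|w_i\|_\infty^{2-p}\int v_n|w_i|^{p-1}\,dm
 \le\|w_i\|_\infty^{2-p}\,\|v_n\|_p\,\|w_i\|_p^{p-1}\le\frac Cn\,\theta^{(2-p)i}.
\]
Thus $\beta_n(i)\le C\theta^{(2-p)i}$. Letting $q\to\infty$ in Lemma~\ref{lem:cov}(a) gives $n\Delta_n\le\sum_{i\ge1}\beta_n(i)$. This tends to $0$ by Lemma~\ref{lem:cov}(b) and dominated convergence.

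\smallskip
{\bf Condition (B).} Let $F^\omega_k=\sum_{j<k}P^j_\omega\one$, which depends only on $\omega_0,\dots,\omega_{k-1}$. By \eqref{eq:dens},
\[
 \|H^\omega_k-(F^\omega_k-\bE_\bP F_k)\|_\infty\le C.
\]
Suppose that $\omega$ and $\omega'$ differ only in coordinate $i\ge0$. Then $P^j_\omega\one=P^j_{\omega'}\one$ for $j\le i$. For $j>i$, (Dec) and \eqref{eq:dens} give
\[
 \|P^j_\omega\one-P^j_{\omega'}\one\|_\infty=\big\|P^{j-i-1}_{\sigma^{i+1}\omega}\big(P^{i+1}_\omega\one-P^{i+1}_{\omega'}\one\big)\big\|_\infty\le C\theta^{j-i}.
\]
Hence $\|F^\omega_k-F^{\omega'}_k\|_\infty\le C$. Apply \eqref{eq:mcd} to $\omega\mapsto F^\omega_k(x)$ for a.e.\ $x$ and integrate in $x$. We obtain $\bE_\bP\|H_k\|_r^r\le C_rk^{r/2}$ for all $r\ge1$.

Choose $r\ge p/(p-1)$ with $r(\frac1p-\frac12)>1$. Then $\sum_{k\ge1}k^{-r/p}\|H^\omega_k\|_r^r$ has finite expectation, so $\|H^\omega_k\|_r=o(k^{1/p})$ for $\bP$-a.e.\ $\omega$. For such $\omega$,
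\[
 \max_{k\le n\ell}\int v_n|H^\omega_k|\,dm\le\|v_n\|_p\max_{k\le n\ell}\|H^\omega_k\|_r=O(n^{-1/p})\,o(n^{1/p}),
\]
which is \eqref{eq:B}.
\end{proof}

\subsection{Intermittent maps: proof of Theorem~\ref{thm:int}}

Here the convexity of the branches, together with \eqref{eq:lom}, takes the place of (Dec). Let $\psi:[0,1]\to[0,\frac12]$ be the inverse of $x\mapsto x(1+(2x)^\gamma)$, and put $d_i=\psi^i(1)$ for $i\ge0$. From $d_i=d_{i+1}(1+(2d_{i+1})^\gamma)$ we get $d_i\downarrow0$ and $d_{i+1}^{-\gamma}-d_i^{-\gamma}\to\gamma2^\gamma$. Since $\gamma<1$, it follows that
\begin{equation}\label{eq:d}
 d_i=O(i^{-1/\gamma}),\qquad\sum_{i\ge0}d_i<\infty,\qquad\sum_{i<r}d_id_{r-1-i}=O(r^{-1/\gamma}).
\end{equation}
For the last bound, note that one of the two indices is at least $(r-1)/2$.

Each inverse branch $S$ of each $T_k$ is increasing and concave on $[0,1]$. It satisfies $S(y)-S(0)\le\psi(y)$, because $(2x)^\gamma\le(2x)^{\gamma_k}\le1$ on $[0,\frac12]$. By concavity, $S$ maps any interval of length $y$ to one of length at most $\psi(y)$. Hence each $Z\in\cA^i_\omega$ has length $|Z|\le d_i$. The corresponding inverse branch $S_Z:[0,1]\to\overline Z$ of $T^i_\omega$ is again increasing and concave.

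\begin{lem}\label{lem:lsv}
Let $g\ge0$ have bounded variation.
\begin{enumerate}[\rm(a)]
\item For all $\omega$ and $i\ge0$, we have $P^i_\omega g(x)\le x^{-1}\big(\|g\|_1+d_i\var(g)\big)$ for a.e.\ $x$.
\item As $r\to\infty$, $\|P^{2r}_\omega g-m(g)h_{\sigma^{2r}\omega}\|_1\to0$, uniformly in $\omega$ and in those $g$ with $\|g\|_1\le1$ and $\var(g)\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Concavity gives $xS_Z'(x)\le|Z|$. Summing over $Z\in\cA^i_\omega$,
\[
 xP^i_\omega g(x)=\sum_Zg(S_Zx)\,xS_Z'(x)\le\sum_Z|Z|\sup_Zg\le\|g\|_1+d_i\var(g).
\]

(b) Fix $\eta\in(0,\frac12)$. We first bound the mass of $P^r_\omega g$ in $[0,\eta]$. A composition of $j$ left inverse branches maps $[0,\eta]$ into $[0,\min(\eta,d_j)]$. Suppose that $T^r_\omega x\le\eta$. If the orbit of $x$ does not visit $[\frac12,1]$ before time $r$, then $x\le d_r$. Otherwise its last visit occurs at some time $i<r$, and
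\[
 \tfrac12\le T^i_\omega x\le\tfrac12+\tfrac12\min(\eta,d_{r-1-i}).
\]
Using $\|g\|_\infty\le1+r$, part (a) and \eqref{eq:d}, we obtain
\begin{align*}
 \int_0^\eta P^r_\omega g\,dm&\le(1+r)d_r+\sum_{i<r}(1+rd_i)\min(\eta,d_{r-1-i})\\
 &\le\sum_{j\ge0}\min(\eta,d_j)+O(r^{1-1/\gamma}).
\end{align*}

Next, let $\bar g$ be obtained by averaging $g$ over each $Z\in\cA^r_\omega$. Then $\|g-\bar g\|_1\le rd_r=O(r^{1-1/\gamma})$. The function $P^r_\omega\bar g$ is a nonnegative combination of the $S_Z'$, so it is nonincreasing, and its integral is at most $1$. Hence $\rho=\one_{[\eta,1]}P^r_\omega\bar g$ satisfies
\[
 \|\rho\|_\BV\le1+2/\eta,\qquad\|P^r_\omega g-\rho\|_1\le\sum_{j\ge0}\min(\eta,d_j)+O(r^{1-1/\gamma}).
\]
Apply \eqref{eq:lom} to $\rho$ for the remaining $r$ steps. Uniformly in $\omega$ and $g$, this gives
\[
 \|P^{2r}_\omega g-m(g)h_{\sigma^{2r}\omega}\|_1\le2\sum_{j\ge0}\min(\eta,d_j)+o(1)\qquad\text{as }r\to\infty.
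\]
The sum tends to $0$ with $\eta$, because $\sum_jd_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Since $\alpha<1$, Lemma~\ref{lem:tails} gives
\begin{equation}\label{eq:small}
 \|v_n\|_1+a_n\le C/n,\qquad\sup_{[0,1]\setminus J}v_n\le C/b_n=o(1/n).
\end{equation}

{\bf Condition (C).} By \eqref{eq:small}, the points $x$ with $x\notin J$ or $T^i_\omega x\notin J$ contribute at most $C/n^2$ to $\nu^\omega(v_n\cdot v_n\circ T^i_\omega)$. Since $h_\omega\le C$ on $J$ and $\var(v_n)\le2$, Lemma~\ref{lem:lsv}(a) shows that the other points contribute at most
\[
 C\int_Jv_n\,P^i_\omega v_n\,dm\le C\|v_n\|_1\big(\|v_n\|_1+2d_i\big).
\]
So \eqref{eq:beta} yields $\beta_n(i)\le C(n^{-1}+d_i)$.

Fix $\epsilon\in(0,1)$, and put $r=\lceil\epsilon n\rceil$ and $q=2r$. The function $g=nuh_\omega\one_J$ satisfies $\|g\|_1\le C$ and $\var(g)\le Cn$. So Lemma~\ref{lem:lsv}(b) applies to $\epsilon g/C$. Also $\|nuh_\omega-g\|_1\to0$ by \eqref{eq:small}. Together these show that $n\|w_q\|_1\to0$, uniformly in $\omega$ and $f$.

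Now apply Lemma~\ref{lem:cov}(a). Given $I\ge1$, we use Lemma~\ref{lem:cov}(b) for $i\le I$ and the bound $\beta_n(i)\le C(n^{-1}+d_i)$ for $I<i<q$. This gives
\[
 \limsup_{n\to\infty}n\Delta_n\le C\epsilon+C\sum_{i>I}d_i,
\]
with $C$ independent of $\epsilon$ and $I$. Letting $\epsilon\to0$ and $I\to\infty$ proves (C).

\smallskip
{\bf Condition (B).} By Birkhoff's theorem, for $\bP$-a.e.\ $\omega$ we have $k^{-1}\sum_{j<k}h_{\sigma^j\omega}(x)\to h(x)$ at every rational $x\in(0,1]$. These averages are monotone in $x$ and $h$ is continuous, so the convergence is uniform on $J$. In other words, $\sup_J|H^\omega_k|=o(k)$. Since $\|H^\omega_k\|_1\le2k$, \eqref{eq:small} gives
\[
 \max_{k\le n\ell}\int v_n|H^\omega_k|\,dm\le\frac Cn\max_{k\le n\ell}\sup_J|H^\omega_k|+\frac{Cn\ell}{b_n}\to0,
\]
which is \eqref{eq:B}.

The last assertion of the theorem follows because $c_n=0$ and $X_{(\alpha)}$ is almost surely continuous at $t=1$.
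\end{proof}

\section{The annealed case}

The annealed theorems of \cite[Section 11]{ANT} follow directly from the quenched ones.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:exp} or Theorem~\ref{thm:int}, $X^\omega_n\dto X_{(\alpha)}$ in $\bD[0,\infty)$ under the measure $\bP(d\omega)\,\nu^\omega(dx)$ on $\Omega\times[0,1]$.
\end{cor}

\begin{proof}
Let $\Phi$ be bounded and continuous on $\bD[0,\infty)$. Then $\nu^\omega(\Phi(X^\omega_n))\to\bE\,\Phi(X_{(\alpha)})$ for $\bP$-a.e.\ $\omega$. Integrate in $\omega$ and use bounded convergence.
\end{proof}

\section{Appendix: other initial measures}

In Theorems~\ref{thm:exp} and~\ref{thm:int}, $\nu^\omega$ may be replaced by any probability measure $g\,dm$. The argument is the usual one; compare \cite{Zw07}.

Delete the terms with $j<k$ from the sum defining $X^\omega_n$. This changes the path by at most $b_n^{-1}\sum_{j<k}\phi\circ T^j_\omega$ in the uniform norm, which for fixed $k$ tends to $0$ at $m$-a.e.\ point. The resulting process is a function of $T^k_\omega x$. So its laws under $g\,dm$ and $\nu^\omega$ differ by at most $\|P^k_\omega(g-h_\omega)\|_1$ in total variation. This quantity does not depend on $n$. It tends to $0$ as $k\to\infty$, by (Dec) or \eqref{eq:lom} and the density of $\BV$ in $L^1$.

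\end{document}
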